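\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\lmb}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\rd}{\partial}
\newcommand{\aleq}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\qq}{\mathfrak q}

\begin{document}
\title[Optimal universality for stable blow-up]{Optimal universality and complete asymptotics for stable blow-up of corotational wave maps}
\author{Claude}
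\date{Autonomous unpublished manuscript}

\begin{abstract}
Raphaël and Rodnianski found an open set of data for which corotational wave maps from $\mathbb R^{1+2}$ to $\mathbb S^2$ blow up in finite time. Kim proved that their scale is $2e^{-1}(T-t)e^{-\sqrt{|\log(T-t)|}}(1+o(1))$. We show that a single function $\lmb_*$ describes all of these solutions up to a polynomially small error: the scale equals $\kappa\lmb_*((T-t)/\kappa)+O((T-t)^2|\log(T-t)|^{-1/4})$ for a unique $\kappa>0$. This error is optimal, including the logarithm. We also expand $\lmb_*$ to all logarithmic orders. The proof combines a Lyapunov functional for the difference of two blow-up solutions with a nonlocal equation for the scale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equivariant wave maps}

A map $\mathbb R^{1+2}\to\mathbb S^2$ is \emph{corotational} if in polar coordinates $(r,\vartheta)$ it reads $(\sin u\cos\vartheta,\sin u\sin\vartheta,\cos u)$ with $u=u(t,r)$. It is a wave map when
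\begin{equation}\label{WM}
u_{tt}-u_{rr}-\frac1ru_r+\frac{\sin 2u}{2r^2}=0 .
\end{equation}
The conserved energy $\pi\int(u_t^2+u_r^2+r^{-2}\sin^2u)\,r\,dr$ is unchanged by the scaling $u\mapsto u^\kappa=u(t/\kappa,r/\kappa)$. The harmonic maps
\[
Q_\lmb(r)=2\arctan(r/\lmb),\qquad Q=Q_1,
\]
are static solutions. We refer to \cite{SS} for the Cauchy theory.

A singularity of \eqref{WM} forms by concentration of harmonic maps, as shown by Struwe \cite{St} and by the soliton resolution theorems \cite{DKMM,JL}. These results leave the speed of concentration open, and many speeds occur. Krieger--Schlag--Tataru \cite{KST} and Gao--Krieger \cite{GK} obtained every power $(T-t)^{1+a}$, $a>0$, from data of limited regularity. Jendrej--Lawrie--Rodriguez \cite{JLR} related the speed to the radiation, and Jeong \cite{Je} constructed a discrete family of unstable rates from smooth data. For recent progress in higher equivariance classes see \cite{JYZ,KP}.

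This paper concerns the \emph{stable} regime. After the work of Rodnianski--Sterbenz \cite{RS} in high equivariance classes, Raphaël--Rodnianski \cite{RR} constructed it for \eqref{WM} and determined its rate up to a bounded factor; see \cite{OS} for a formal study. Kim \cite{Kim} showed that this factor tends to $2e^{-1}$. To our knowledge this is the most precise description available. It gives no rate of convergence, and it does not say how the scale depends on the data beyond leading order. We answer both questions.

\subsection{Main results}

As in \cite{RR,Kim}, the data lie in the affine space $\mathcal H^2_Q$ of pairs $(Q+f,g)$ such that $(f/r,g/r)\in(\dot H^1\cap\dot H^2)\times H^1$ as radial functions on $\mathbb R^4$.

\begin{thm}[Stable blow-up \cite{RR,Kim}]\label{thm:RR}
There is a nonempty open set $\cO\subset\mathcal H^2_Q$ such that each solution with data in $\cO$ blows up at a finite time $T$ by concentrating $Q_{\hat\lmb(t)}$, where
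\begin{equation}\label{Kimrate}
\hat\lmb(t)=2e^{-1}(T-t)e^{-\sqrt{|\log(T-t)|}}(1+o(1)).
\end{equation}
These solutions satisfy the estimates of Proposition~\ref{prop:RR}.
\end{thm}

We call them \emph{RR solutions}. To go far beyond \eqref{Kimrate}, we need a definition of the scale that involves no choices. We use the radius at which the map reaches the equator,
\[
\lmb_u(t):=\min\{r>0:\ u(t,r)=\pi/2\}.
\]
It satisfies $\lmb_u/\hat\lmb=1+O(e^{-2\sqrt{|\log(T-t)|}})$; see Section~\ref{sec:dec}.

\begin{thm}[Optimal universality]\label{thm:main}
There is a function $\lmb_*:(0,s_*)\to(0,\infty)$ with the following properties.
\begin{itemize}
\item (Universality) For every RR solution $u$ there is a unique $\kappa>0$ such that, as $t\to T$,
\begin{equation}\label{main}
\lmb_u(t)=\kappa\lmb_*\Big(\frac{T-t}{\kappa}\Big)+O\Big(\frac{(T-t)^2}{|\log(T-t)|^{1/4}}\Big).
\end{equation}
\item (Optimality) Let $\delta$ be any positive function with $\delta(s)\to0$ as $s\to0$. The data for which \eqref{main} holds with the error multiplied by $\delta(T-t)$ form a meagre subset of $\cO$.
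\end{itemize}
\end{thm}

\begin{thm}[Complete asymptotics]\label{thm:exp}
There are universal constants $c_1=-\frac{\pi^2}{6}-\frac{\zeta(3)}2,\ c_2,\ c_3,\dots$ with the following property. Let $u$ and $\kappa$ be as in \eqref{main}, and write $\lmb_u(t)=2e^{-1}(T-t)e^{-M(t)}$. Then for every $j_0\ge1$,
\begin{equation}\label{exp}
\log\frac{\kappa}{T-t}=M^2+\Big(1+\frac{\pi^2}6\Big)\log M+\sum_{j=1}^{j_0}\frac{c_j}{M^j}+O\Big(\frac1{M^{j_0+1}}\Big).
\end{equation}
In particular, with $\tau=|\log(T-t)|$,
\[
\lmb_u(t)=2e^{-1}(T-t)e^{-\sqrt\tau}\Big(1+\frac{(6+\pi^2)\log\tau-12\log\kappa}{24\sqrt\tau}+O\Big(\frac{\log^2\tau}{\tau}\Big)\Big).
\]
\end{thm}

\begin{rem}[Comparison with \eqref{Kimrate}]
The hypotheses are those of \cite[Theorem 1.2]{Kim}. The $o(1)$ in \eqref{Kimrate} is exactly of order $\tau^{-1/2}\log\tau$, whereas the relative error in \eqref{main} is $(T-t)^{1-o(1)}$. Up to this error, the scale depends on the data only through the symmetry parameters $T$ and $\kappa$. Theorem~\ref{thm:exp} also holds for $\hat\lmb$.
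\end{rem}

\begin{rem}[Universality of the solution]
The function $\lmb_*$ is the scale of one smooth solution $u_*$ blowing up at time $0$. By \eqref{wbound} below,
\[
\sup_{r\le T-t}|u(t,r)-u_*^\kappa(t-T,r)|\aleq(T-t)e^{\sqrt{|\log(T-t)|}}.
\]
No other choice of $\lmb_*$ improves \eqref{main}. Indeed, applying the improved estimate to $u_*$ would show that it also holds with our $\lmb_*$.
\end{rem}

\begin{rem}[What is not proved]
Optimality refers to the class $\cO$. For $C^\infty$ data, a formal linearization of \eqref{nonlocal} suggests a remainder of size $\lmb_u^2\tau^{-3/4}$, which is still $(T-t)^{2+o(1)}$. We do not prove this. We also make no claim about solutions outside the stable regime.
\end{rem}

\subsection{Strategy of the proof}

An explicit approximate profile leaves errors far larger than the one in \eqref{main}. We therefore compare $u$ with an exact solution and use the scaling to remove a neutral mode. This idea is due to Fermanian Kammerer--Zaag \cite{FZ} for the semilinear heat equation.

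\medskip\noindent\emph{1. Monotonicity.} We write $u=Q_\lmb+\eps\,\rd_\lmb Q_\lmb$ and study an $H^2$-level energy for the difference of two solutions. A correction produces a local term of good sign. This mechanism is the repulsivity of \cite{RS,RR}, used at higher order in \cite{Je}. The new point is that this term dominates the coupling with the difference of the scales, by a factor $9/8$. This gives a Lyapunov functional with no loss, and thus decay of the kind anticipated in \cite[Remark 3.4]{Kim}.

\medskip\noindent\emph{2. The reference solution.} The comparison needs one more derivative on one of the two solutions. The same energy inequality provides it for a smooth RR solution $u_*$.

\medskip\noindent\emph{3. A nonlocal equation.} Testing against free waves glued to the resonance gives an equation for the scale of $u_*$, which we solve to all orders. Related equations with logarithmic kernels appear in \cite{DPW,Pi}. The symbol of ours involves the digamma function, as does the eigenvalue equation of \cite{Kim}.

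\medskip\noindent\emph{4. The choice of $\kappa$.} If the Lyapunov functional becomes negative, the two scales never cross again. A connectedness argument then yields a $\kappa$ for which the functional stays nonnegative, and hence bounded.

\medskip\noindent\emph{5. Optimality.} An improved error would make certain linear functionals of the data small. We contradict this with an incoming wave spread over many dyadic distances from the light cone.

\subsection{Organization of the paper}

Sections~\ref{sec:mon} and \ref{sec:test} contain the linear analysis. Section~\ref{sec:blow} proves the theorems. The appendices contain weighted inequalities and the passage from the estimates of \cite{RR,Kim} to our variables.

\subsection{Notation}

Unless stated otherwise, the blow-up time is translated to $0$. We put $s=-t$ and $\tau=-\log s$, so that $\rd_\tau=s\rd_t$. Primes denote $t$-derivatives. We work in the cone $0<r\le s$, and $\int$ without limits means $\int_0^s dr$. We write $|f|_1=|f|+|rf_r|$. To a scale $\lmb(t)$ we attach
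\begin{gather*}
y=\frac r\lmb,\quad \nu=\frac\lmb s,\quad \mu=|\log\nu|,\quad \theta=-\frac{\lmb'}{\lmb},\quad \sigma=\frac{\lmb}{s^2},\quad \ell=1+\max(0,-\log y),\\
\phi=\frac{r}{r^2+\lmb^2},\quad \beta=\frac4{1+y^2},\quad N=\frac{y^4}{(1+y^2)^2},\quad n=\frac Nr=r\phi^2 .
\end{gather*}
The symbol $\nu^{a-}$ stands for $\nu^a\mu^C$ with some absolute constant $C$. We use the operators
\[
Bz=rz_r+\beta z=\frac{(Nz)_r}{n},\qquad H=-\Delta_1+U,\qquad U=-\frac{8\lmb^2}{(r^2+\lmb^2)^2},
\]
where $\Delta_1=\rd_r^2+r^{-1}\rd_r-r^{-2}$. Thus $H$ is the linearized operator at $Q_\lmb$. One checks that
\begin{equation}\label{ids}
\begin{gathered}
\rd_\lmb Q_\lmb=-2\phi,\qquad H(\phi f)=-\phi B(f_r/r),\qquad \phi_t=\tfrac12\theta\beta\phi,\\
N_t=\theta\beta N,\qquad N_r=n\beta,\qquad \beta_t=\theta r\beta_r,\qquad \beta_r=-8n/y^2 .
\end{gathered}
\end{equation}
Our norms are
\[
\|f\|^2=\int nf^2,\qquad \|f\|_*^2=\int_0^{1/\nu}|f|_1^2\,y\,dy,\qquad [f]=\sup_{r\le s}\frac{|f|_1}{(r^2+\lmb^2)\ell}.
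\]

Since $\int_0^\infty\beta N\,dy/y=1$, we can cut off $\beta$ and normalize to get $\gamma\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{gamma}
\int_0^\infty\gamma N\,\frac{dy}y=1,\qquad\int_0^\infty(\gamma_y-\beta_y)^2y^3\,dy\le10^{-4}.
\end{equation}
We fix such a $\gamma$. A \emph{gauge} is one of the functions $\lmb_0^\kappa=2e^{-1}s\,e^{-\sqrt{\tau+\log\kappa}}$, considered for $\tau+\log\kappa\geq1$. Given a gauge $\lmb_0$, we set
\[
\av f=\int_0^\infty f(\lmb_0\xi)\,\gamma(\xi)\frac{\xi^3\,d\xi}{(1+\xi^2)^2}.
\]

\section{Monotonicity for the linearized flow}\label{sec:mon}

This section proves an energy inequality that will apply both to the difference of two solutions and to the time derivative of one solution. We assume
\begin{equation}\label{stand}
\nu\ll1,\qquad \tfrac12\le s\theta\le2,\qquad |\lmb''|\le\sigma,\qquad \tfrac12\le\lmb_0/\lmb\le2 .
\end{equation}
In particular $|\theta'|\aleq s^{-2}$. Let $x(t)$, $m(t)$ and $\eta(t,r)$ be smooth, with $\eta$ even in $r$, and suppose that
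\begin{equation}\label{lin}
x''+\eta_{tt}+\theta\beta\eta_t=Bz+G+F,\qquad z=\frac{\eta_r}{r}+m .
\end{equation}
Define
\begin{gather*}
Z=Nz,\qquad D=\int_0^{1/\nu}\frac{Z^2}{y^3}\,dy,\qquad h=-\int\beta_rZ,\qquad k=m'+\theta x'',\\
P=Bz+G-\theta\beta\eta_t,\qquad E=\frac12\|P\|^2+\frac12\|\eta_{tr}\|^2-\frac\theta2\int\beta Z\eta_{tr},\\
J=\int\Big(1-\frac rs\Big)n\eta_t .
\end{gather*}
Since $\int_0^\infty\beta_y^2y^3dy=\frac{32}3$, the Cauchy--Schwarz inequality gives the first bound in
\begin{equation}\label{hD}
h^2\le\frac{32}{3}D,\qquad \int\frac{\beta_r}{n}ZZ_r=-4\nu^2Z^2\big|_{r=s}-8D\le-8D .
\end{equation}
The second follows from \eqref{ids} by integration by parts.

\begin{prop}[Linear estimates]\label{prop:lin}
Suppose that a function $\cM(t)$ satisfies
\begin{equation}\label{hyp}
\begin{gathered}
\|Bz\|+\|\eta_{tr}\|+s|k|+\|G\|_*+s\|G_t\|_*\aleq\cM,\\
\lmb^{-1}|\av{\eta_t}|+|\av{\eta_{tt}}|\aleq\nu^{1-}\cM,\qquad |F|_1\aleq\nu^{2-}\ell^3(\cM+|x''|).
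\end{gathered}
\end{equation}
Then the following hold.
\begin{itemize}
\item (Modulation estimates) We have $|x''|\aleq\cM$ and
\begin{gather}
|x''-h|\le\big(10^{-2}+C|\lmb/\lmb_0-1|\big)\sqrt D+C\|G\|_*+C\nu^{1-}\cM,\label{mod1}\\
|J|\aleq s\cM,\qquad |(x'+J/\mu)'|\aleq\mu^{-1/2}\cM.\label{mod2}
\end{gather}
\item (Energy inequality) We have $E=\frac12\|Bz+G\|^2+\frac12\|\eta_{tr}\|^2+O(\nu\cM^2)$ and
\begin{equation}\label{energy}
\begin{aligned}
E_\tau\le{}&-12s\theta D+skh+s\int G_tZ_r\\
&+C\|G\|_*\big(\sqrt D+\|G\|_*+s\|G_t\|_*+s|k|\big)+C\nu^{1-}\cM^2 .
\end{aligned}
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:Hardy} throughout. It gives $\sqrt D\aleq\cM$, $|\eta_t|\aleq\lmb(y+y^{-1})\cM$ and $\|\theta\beta\eta_t\|\aleq\nu\cM$. The formula for $E$ follows from these bounds and $\|r\beta z\|=4\lmb\sqrt D$.

\textbf{Step 1.} Modulation estimates.

We have $\av f=\int\tilde\gamma nf$, where $\tilde\gamma(y)=(\gamma N)(\lmb y/\lmb_0)/N(y)$. This function is supported in a fixed compact set and differs from $\gamma$ by $O(|\lmb/\lmb_0-1|)$ in $C^1$. Hence
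\[
\av{Bz}-h=-\int_0^{1/\nu}(\tilde\gamma-\beta)_yZ\,dy .
\]
Apply $\av\cdot$ to \eqref{lin} and use \eqref{gamma}, \eqref{hyp} and Cauchy--Schwarz. This gives \eqref{mod1} with an extra term $\nu^{2-}|x''|$. Absorbing it yields $|x''|\aleq\cM$ and then \eqref{mod1}. Consequently
\[
s|m'|\aleq\cM,\qquad \|F\|+s\|F_r\|\aleq\nu^{1-}\cM .
\]

The pointwise bound on $\eta_t$ gives $\int n|\eta_t|\aleq s\cM$. Moreover $(n\eta_t)_t=n(Bz+G+F-x'')$ and $\int(1-r/s)n=\mu+O(1)$. Thus $J'=-\mu x''+O(\sqrt\mu\,\cM)$. As $|\mu'|\aleq1/s$, we obtain \eqref{mod2}.

\textbf{Step 2.} The quadratic part of the energy.

In the rest of the proof, $\simeq$ denotes equality up to $O(s^{-1}\nu^{1-}\cM^2)$. From $\eta_{tt}=P+F-x''$ and \eqref{ids} we find
\begin{align*}
\rd_t\eta_{tr}&=P_r+F_r,\\
P_t&=n^{-1}(n\eta_{tr})_r+\beta k+\theta r\beta_rz+G_t-\theta\beta P-\theta\beta F-(\theta\beta)_t\eta_t .
\end{align*}
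The terms $F_r$, $\theta\beta F$ and $(\theta\beta)_t\eta_t$ have norm $O(s^{-1}\nu^{1-}\cM)$. Using $n_t=\theta\beta n$ and accounting for the moving boundary, we get
\begin{align*}
\frac12\big(\|P\|^2+\|\eta_{tr}\|^2\big)'\simeq{}&-\frac n2(P-\eta_{tr})^2\Big|_{r=s}+\frac\theta2\int n\beta(\eta_{tr}^2-P^2)\\
&+\theta\int\beta_rZP+\int nP(\beta k+G_t).
\end{align*}

\textbf{Step 3.} The correction.

We have $Z_t=\theta\beta Z+n\eta_{tr}+Nm'$ and $\|r\beta\|\aleq\lmb$. When the correction is differentiated, the terms containing $(\theta\beta)_t$, $\theta\beta Z$, $Nm'$ or $F_r$ are therefore $\simeq0$. Integrating $\beta ZP_r$ by parts gives
\[
\Big(-\frac\theta2\int\beta Z\eta_{tr}\Big)'\simeq-\frac\theta2\beta Z(P-\eta_{tr})\Big|_{r=s}-\frac\theta2\int n\beta\eta_{tr}^2+\frac\theta2\int(\beta_rZ+n\beta Bz)P .
\]
Add this to Step 2. The integrals of $\eta_{tr}^2$ cancel. The boundary terms sum to at most $\theta^2\beta^2Z^2/(8n)|_{r=s}\simeq0$. In the remaining integrals we may replace $P$ by $Bz+G=Z_r/n+G$. Hence
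\[
E'\le\int\Big(\frac{3\theta}2\frac{\beta_r}{n}Z-\frac\theta2\beta G+\beta k+G_t\Big)(Z_r+nG)+Cs^{-1}\nu^{1-}\cM^2 .
\]
The first product is at most $-12\theta D$ by \eqref{hD}. Also $\int\beta Z_r=h+O(\nu^{2-}\cM)$. Finally, $|\int\beta_rZG|\aleq\sqrt D\|G\|_*$, and the other terms containing $G$ are bounded by Lemma~\ref{lem:Hardy}(e). This proves \eqref{energy}.
\end{proof}

\section{Test functions adapted to the bubble}\label{sec:test}

Here we construct approximate solutions of $(\rd_t^2+H)\Xi=0$ that are supported inside the cone. Assume the first three conditions of \eqref{stand} on $[t_1,0)$, and put $s_1=-t_1$. We say that $\omega(t)$ is a \emph{bump at scale} $\rho\le s_1/4$ if it is smooth, supported in $[-2\rho,-\rho/2]$, and satisfies $|\rd_t^j\omega|\aleq\rho^{-1-j}$ for $j\le2$. Define
\begin{gather*}
\Psi(t,r)=\int_0^\infty\omega(t+r\cosh a)\,da=\int_{t+r}^\infty\frac{\omega(t')\,dt'}{\sqrt{(t'-t)^2-r^2}},\\
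\psi(t)=-\int_0^\infty\omega'(t+a)\log a\,da .
\end{gather*}
For $r>0$, $\Psi$ solves the radial wave equation in two dimensions, and it vanishes for $t+r\ge-\rho/2$. Let $\chi$ be a smooth cutoff in $r/s$, equal to $1$ for $r\le s/8$ and to $0$ for $r\ge s/4$. Set
\[
\Xi=-\Psi_r+\omega\chi\Big(\phi-\frac1r\Big)=\Xi_{\rm in}-(1-\chi)\Psi_r,\qquad \Xi_{\rm in}=\chi\Big(\omega\phi-\Psi_r-\frac\omega r\Big).
\]
We also introduce a functional of the Cauchy data at time $t_1$:
\begin{equation}\label{defA}
\cA_\omega(w)=\int_{t_1}^0\omega(t)\int_0^{\pi/2}\big[(rw_t)_r+\sin a\,(rw)_{rr}\big]\big(t_1,(t-t_1)\sin a\big)\,da\,dt .
\end{equation}

\begin{prop}[Test functions]\label{prop:test}
Let $\Omega=0$ for $s<\rho/2$, $\Omega=\mu$ for $\rho/2\le s\le4\rho$, and $\Omega=1$ for $s>4\rho$.
\begin{itemize}
\item (Approximate solution) We have $(\rd_t^2+H)\Xi=\cR-(1-\chi)U\Psi_r$, where
\begin{equation}\label{Rbound}
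|\Xi_{\rm in}|\aleq\frac{\Omega}{rs},\qquad|\cR|\aleq\frac{\Omega\beta}{rs^3}.
\end{equation}
If $\omega$ is a sum of bumps at scales $\rho<R$ and has integral zero, then \eqref{Rbound} holds with $\Omega=R/s$ for $s>4R$. For any function $K$,
\begin{equation}\label{outer}
\Big|\int K(1-\chi)\Psi_r\,r\Big|\aleq\sup_{s/8\le r\le s}|K|_1 .
\end{equation}
\item (Pairings) We have
\begin{equation}\label{pair}
\begin{aligned}
\int\Xi\beta\phi\,r&=\omega+O(\nu^{2-}/s),\\
\int\Xi\phi\,r&=\omega\Big(\log\frac2\lmb-\frac12\Big)+\psi+O(\nu^{2-}/s).
\end{aligned}
\end{equation}
\item (Green's identity) If $w_{tt}+Hw=S$ in the cone and $w/r$ is locally in $C_tH^2\cap C^1_tH^1(\mathbb R^4)$, then
\begin{equation}\label{Green}
\cA_\omega(w)=\int_{t_1}^0\!\int\big(w\,(\rd_t^2+H)\Xi-S\,\Xi\big)\,r\,dr\,dt .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} Bounds for $\Psi$.

Fubini's theorem gives
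\begin{equation}\label{Abel}
\int f\,\Psi(t,\cdot)=\int_t^0\omega(t')\int_0^{\pi/2}f\big((t'-t)\sin a\big)\,da\,dt' .
\end{equation}
Thus $\int|\Psi|\aleq1$, and \eqref{outer} follows by one integration by parts.

Writing $\Psi=-\int_r^\infty\omega'(t+a)\operatorname{arccosh}(a/r)\,da$, we see that $r\Psi_r\to-\omega$ and $\Psi-\omega\log(2/r)\to\psi$ as $r\to0$. For $s\le4\rho$ and $r\le s/4$ we have $|\Psi_{tt}|\aleq s^{-3}\log(s/r)$. Integrating $(r\Psi_r)_r=r\Psi_{tt}$ twice gives, for $r\le s/4$,
\begin{equation}\label{axis}
r\Big|\Psi_r+\frac\omega r\Big|+\Big|\Psi-\omega\log\frac2r-\psi\Big|\aleq\frac{r^2}{s^3}\log\frac sr .
\end{equation}
For $s>4\rho$ we have $\omega(t)=0$, and $t'-t\ge s/2$ on the support of $\omega(t')$. Differentiating the kernel then gives \eqref{axis} without the logarithm. In the case of integral zero and $s>4R$, subtracting the value of the kernel at $t'=0$ gains a factor $R/s$. The bounds on $\Xi_{\rm in}$ follow.

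\textbf{Step 2.} The error $\cR$.

We have $H\phi=0$, $\Delta_1(1/r)=0$ and $(\rd_t^2-\Delta_1)\Psi_r=0$. Therefore
\[
\cR=-\chi U\Big(\Psi_r+\frac\omega r\Big)+\rd_t^2\Big(\omega\chi\Big(\phi-\frac1r\Big)\Big)-\omega[\Delta_1,\chi]\Big(\phi-\frac1r\Big).
\]
Since $\phi-1/r=-\beta/(4r)$ and $|U|\aleq\beta/(r^2+\lmb^2)$, Step 1 gives \eqref{Rbound}.

\textbf{Step 3.} Pairings.

The first formula in \eqref{pair} follows from $\int\chi n\beta=1+O(\nu^2)$, \eqref{axis} and \eqref{outer}. For the second, $(r\phi)_r=\frac12\beta\phi$ gives
\[
\int\Xi\phi\,r=\int\Big(\Psi-\frac{\chi\omega}2\Big)\frac{\beta\phi}2 .
\]
On $(0,\infty)$, $\frac12\beta\phi\,dr$ is a probability measure for which $\log y$ has mean zero. Insert \eqref{axis} for $r\le s/4$. For $r\ge s/4$ use $\beta\phi\aleq\lmb^2r^{-3}$, $\int|\Psi|\aleq1$ and $|\omega\log(2/s)+\psi|\aleq1/s$. This proves \eqref{pair}.

\textbf{Step 4.} Green's identity.

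Differentiate $\int(w_t\Xi-w\Xi_t)r$ in time. There is no boundary term, because $\Xi$ vanishes near $r=s$ and $|\Xi|_1+|w|_1=O(r|\log r|)$ as $r\to0$. At $t=t_1$ we have $\Xi=-\Psi_r$, so the integral equals $\int(rw_t)_r\Psi-\int(rw)_r\Psi_t$. Apply \eqref{Abel} to $\omega$ and to $\omega'$, and integrate by parts in $t'$. The result is $\cA_\omega(w)$, which proves \eqref{Green}.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}

We first rewrite RR solutions in the variables of Section~\ref{sec:mon}. We then study one smooth RR solution and compare every other one with it.

\subsection{Raphaël--Rodnianski blow-up solutions}

The next statement lists all that we use about RR solutions. It is contained in \cite{Kim}: see Theorem 1.2, Proposition 4.1 and Corollary 4.3 there, which rest on \cite{RR}, together with Steps 1--2 in the proof of Lemma 4.5 and Lemmas B.1 and B.3. We write $\Lambda=y\rd_y$ and $\|f\|_{\dot H^1_1}=\|f_y\|_{L^2}+\|f/y\|_{L^2}$.

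\begin{prop}[\cite{RR,Kim}]\label{prop:RR}
For an RR solution there are $\hat\lmb(t)$ satisfying \eqref{Kimrate} and $\hat b=\frac{\hat\lmb}s(1+O(\tau^{-1/2}))$ such that, for $y=r/\hat\lmb\le2/\hat b$ and $\tau$ large,
\[
u=Q+\hat b^2\Theta+\varepsilon,\qquad \hat\lmb u_t=\hat b\Lambda(Q+\hat b^2\Theta)+\dot\varepsilon .
\]
With $H_1$ the operator $H$ at scale $1$, and all norms taken on $y\le2/\hat b$ with the measure $y\,dy$,
\begin{gather*}
|H_1\Theta+(\Lambda+1)\Lambda Q|\aleq\frac{\Lambda Q}{|\log\hat b|},\qquad\sum_{j\le2}|\Lambda^j\Theta|\aleq y\,\frac{1+|\log(\hat b(1+y))|}{|\log\hat b|},\\
\|H_1\varepsilon\|_{L^2}+\|\dot\varepsilon\|_{\dot H^1_1}+\sup\frac{|\varepsilon|_1}{y(1+|\log y|)^{1/2}}\aleq\frac{\hat b^2}{|\log\hat b|}.
\end{gather*}
\end{prop}

These properties are preserved by a fixed rescaling of $u$.

\subsection{Decomposition of solutions}\label{sec:dec}

Write
\begin{equation}\label{dec}
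u=Q_\lmb-2\phi\eps,\qquad z=\frac{\eps_r}{r}+\frac{\lmb'^2}{2\lmb}.
\end{equation}
By \eqref{ids}, equation \eqref{WM} becomes
\begin{equation}\label{eq}
\lmb''+\eps_{tt}+\theta\beta\eps_t=Bz+\cF,\qquad \cF=\frac\beta2\Big(\frac{\lmb''}{\lmb}+(1-\beta)\theta^2\Big)\eps+\cN,
\end{equation}
where
\[
\cN=\frac{\lmb\eps^2\cos Q_\lmb\,\Gamma_2(\phi\eps)+\eps^3\cos2Q_\lmb\,\Gamma_3(\phi\eps)}{(r^2+\lmb^2)^2}
\]
with the entire functions $\Gamma_2(a)=(\cos4a-1)/a^2$ and $\Gamma_3(a)=(4a-\sin4a)/(4a^3)$.

Regard $\cF$ as a function of $(\lmb,\lmb',\lmb'',\eps)$ in the region $|\lmb'|\aleq\nu$, $|\lmb''|+[\eps]\aleq\sigma$. There $|\phi\eps|_1\aleq\nu$, and $\lmb\sigma=s^2\sigma^2=\nu^2$. Hence $\cF$ and its differential in a direction $(x,x',x'',\eta)$ satisfy
\begin{equation}\label{Fbound}
|\cN|_1+|\cF|_1\aleq\nu^2\ell^3\sigma,\qquad|d\cF|_1\aleq\nu^2\ell^3\Big([\eta]+\frac{|x|}{s^2}+\frac{|x'|}s+|x''|\Big).
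\end{equation}

\begin{prop}[Decomposition]\label{prop:dec}
Let $u$ be an RR solution. For $\tau$ large and any gauge with $\frac23\le\lmb_0/\hat\lmb\le\frac32$, there is a decomposition \eqref{dec} with $\lmb\in C^2$, $\av\eps=0$, and
\begin{equation}\label{apriori}
\begin{gathered}
|\lmb/\hat\lmb-1|\aleq\nu^2,\qquad|s\theta-1|\aleq\mu^{-1},\qquad[\eps]\aleq\sigma,\\
|\lmb''|+\|Bz\|+\|\eps_{tr}\|\aleq\mu^{-1/2}\sigma .
\end{gathered}
\end{equation}
The constants do not depend on the gauge, and the decomposition depends continuously on it.
\end{prop}

The proof is in Appendix~\ref{app:dec}. Note that $\mu=\sqrt\tau+O(1)$.

By \eqref{apriori}, $|u-Q_\lmb|_1\aleq\nu$ in the cone. For $y\sim1$ we have $|u-Q_\lmb|_1\aleq\nu^2$ and $u_t=-2\phi(\lmb'+O(\nu^2))$. So $u$ takes the value $\pi/2$ exactly once in the cone, transversally, and
\begin{equation}\label{equator}
\lmb_u=\lmb(1+O(\nu^2)),\qquad\lmb_u'=\lmb'(1+O(\nu)).
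\end{equation}

\subsection{The reference solution}

Smooth data are dense in $\mathcal H^2_Q$, and smoothness persists until blow-up. Fix a smooth RR solution $u_*$. In this subsection $(\lmb,\eps,z_*)$ denotes its decomposition in the gauge $\lmb_0^1$.

\begin{prop}[One more derivative]\label{prop:H3}
With $\Sigma=\sigma/s$, we have
\[
\|B\rd_tz_*\|=o(\Sigma),\qquad|\lmb'''|\aleq\Sigma,\qquad[\eps_t]\aleq\sqrt\mu\,\Sigma .
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} The differentiated equation.

Differentiating \eqref{eq} gives \eqref{lin} with
\begin{gather*}
x=\lmb',\qquad\eta=\eps_t,\qquad m=(\lmb'^2/2\lmb)',\qquad z=\rd_tz_*,\\
G=\beta_tz_*,\qquad F=\rd_t\cF-(\theta\beta)_t\eps_t .
\end{gather*}
Put $\cM=\|Bz\|+\|\eta_{tr}\|+\Sigma$. We have $|m|\aleq\Sigma$ and
\[
sk=s\Big(\theta^4\lmb-\frac52\theta^2\lmb''+\frac{\lmb''^2}{\lmb}\Big)=\Sigma\,(1+O(\mu^{-1/2})).
\]
Parts (b), (c) and (g) of Lemma~\ref{lem:Hardy} give $[\eta]\aleq\sqrt\mu\cM$ and the bounds on $\av{\eta_t}$ and $\av{\eta_{tt}}$ in \eqref{hyp}. The bound on $F$ then follows from \eqref{Fbound}. Next, $G_t=\theta r\beta_rz+\beta_{tt}z_*$, and part (d) gives
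\[
\|G\|_*+s\|\beta_{tt}z_*\|_*\aleq\mu^{-1/2}\Sigma,\qquad s\|G_t\|_*\aleq\cM .
\]
So \eqref{hyp} holds. By \eqref{hD}, the term $\theta r\beta_rz$ contributes a nonpositive amount to $\int G_tZ_r$. Thus \eqref{energy} gives
\[
E_\tau\le\Sigma h+C\mu^{-1/2}\cM^2 .
\]

\textbf{Step 2.} Integration.

Let $h_*=-\int\beta_rNz_*$. Then $|h_*|\aleq\mu^{-1/2}\sigma$ and $h=h_*'+O(\mu^{-1/2}\Sigma)$. Also $\Sigma_\tau/\Sigma=3-s\theta\to2$. Hence $\tilde E=E-\Sigma h_*/s$ satisfies
\[
\tilde E_\tau\le C\mu^{-1/2}\cM^2,\qquad\cM^2\sim\tilde E+\Sigma^2 .
\]
The ratio $X=\tilde E/\Sigma^2$ therefore obeys $X_\tau\le-(4+o(1))X+o(1)$, so $\limsup X\le0$. It follows that $\|Bz\|+\|\eta_{tr}\|=o(\Sigma)$. In particular $\cM\aleq\Sigma$, which gives the bounds on $\lmb'''=x''$ and on $[\eta]$.
\end{proof}

Fix $t_1$ close to $0$, and let $\tau_1$ be the corresponding value of $\tau$. Write $\lmb=2e^{-1}se^{-M}$ and $p=M_\tau=s\theta-1$. Put $A(\tau)=s\lmb''$ for $\tau\ge\tau_1$ and $A=0$ before. Then, for $\tau>\tau_1$,
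\begin{equation}\label{Aid}
\lmb'=-\nu(1+p),\qquad A=\nu(p+p^2-p_\tau),\qquad|A|+|A_\tau|\aleq\nu .
\end{equation}

\begin{prop}[Nonlocal equation]\label{prop:nonlocal}
Let $\cK A(\tau)=\int_0^\infty\frac{A(\tau)-A(\tau-a)}{e^a-1}\,da$. Then
\begin{equation}\label{nonlocal}
\Big(M+\frac12\Big)A-\cK A=\frac\nu2(1+p)^2+O(\nu^{6/5}).
\end{equation}
\end{prop}

\begin{proof}
The function $g=u_*-Q_\lmb$ satisfies $|g|_1\aleq\sigma r\ell$ and
\[
g_{tt}+Hg=2\phi\Big(\lmb''-\beta\frac{\lmb'^2}{2\lmb}-\cN\Big).
\]
Apply \eqref{Green} with a bump $\omega$ at scale $\rho$. Since $g$ is smooth at time $t_1$, $\cA_\omega(g)=O(1)$. By \eqref{Rbound}, \eqref{outer} and \eqref{Fbound}, the spatial integrals of $g(\rd_t^2+H)\Xi$ and $\phi\cN\Xi$ are $O(\nu^{3-}s^{-2})$. So are the contributions of the errors in \eqref{pair}. All of them vanish for $s<\rho/2$. As $\nu$ varies slowly in $\tau$, we conclude that
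\[
\int_{t_1}^0\Big\{\lmb''\Big(\omega\Big(\log\frac2\lmb-\frac12\Big)+\psi\Big)-\omega\frac{\lmb'^2}{2\lmb}\Big\}dt=O(\nu^{2-}\sigma)\big|_{s=\rho}.
\]
Exchanging the order of integration,
\begin{align*}
\int_{t_1}^0\lmb''\psi\,dt&=\int_{t_1}^0\omega(t)\,\frac d{dt}\int_{t_1}^t\lmb''(t')\log(t-t')\,dt'\,dt\\
&=\int_{t_1}^0\omega\,\frac{A\log s-\cK A}{s}\,dt .
\end{align*}
For the last equality, substitute $t'=te^a$ and use $\int_{a_0}^\infty\frac{da}{e^a-1}=-\log a_0+o(1)$ as $a_0\to0$.

Let $\mathcal D=(M+\frac12)A-\cK A-\frac\nu2(1+p)^2$. We have shown that
\[
\int_{t_1}^0\omega\,\mathcal D\,s^{-1}dt=O(\nu^{2-}\sigma)\big|_{s=\rho}.
\]
By \eqref{Aid}, $|\mathcal D(\tau)-\mathcal D(\tau')|\aleq\mu\nu|\tau-\tau'|^{1/2}$ for $|\tau-\tau'|\le1$ and $\tau$ large. Take $\omega\geq0$ of integral one and width $\nu^{1/2}\rho$, centred at $-\rho$. It is $\nu^{-3/2}$ times a bump at scale $\rho$. Hence $|\mathcal D|\aleq\nu^{3/2-}+\nu^{5/4-}$ at $s=\rho$.
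\end{proof}

\begin{prop}[Expansion]\label{prop:exp}
The function $p=M_\tau$ has an asymptotic expansion to all orders in $1/M$, with universal coefficients. It begins with
\begin{equation}\label{pexp}
p=\frac1{2M}-\frac{1+\zeta(2)}{4M^3}-\frac{2\zeta(2)+\zeta(3)}{8M^4}+O(M^{-5}).
\end{equation}
\end{prop}

\begin{proof}
Put $f=A/\nu$. Say that a function lies in $\mathcal P_d$ if it equals a polynomial in $1/M$ without constant term, up to $O(M^{-d})$. By \eqref{apriori}, $f\in\mathcal P_{1/2}$ and $p=O(1/M)$. We show that $f\in\mathcal P_d$ implies $f\in\mathcal P_{d+1/2}$.

\textbf{Step 1.} $p\in\mathcal P_d$.

Solving a triangular system, we find a polynomial $p_0$ in $1/M$ without constant term such that $p_0+p_0^2-p_0\,\rd_Mp_0=f+O(M^{-d})$. By \eqref{Aid},
\[
(p-p_0)_\tau=(1+p+p_0-\rd_Mp_0)(p-p_0)+O(M^{-d}).
\]
Since $p-p_0$ is bounded, integration from $\tau=\infty$ gives $p-p_0=O(M^{-d})$. The same equation gives $p_\tau=p_0\rd_Mp_0+O(M^{-d})$.

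\textbf{Step 2.} $\cK A/\nu\in\mathcal P_{d-1/2}$.

We have
\[
\frac{\cK A}{\nu}=\int_0^\infty\frac{f(\tau)-e^{M(\tau)-M(\tau-a)}f(\tau-a)}{e^a-1}\,da .
\]
The ranges $a\le M^{-d}$ and $a\ge\log^2M$ contribute $O(M^{-d})$, by \eqref{Aid} and $|p|\le\frac12$. In between, iterate the identity
\[
M(\tau-a)=M(\tau)-\int_0^ap_0\big(M(\tau-a')\big)\,da'+O(aM^{-d}).
\]
It shows that the numerator is a finite sum $\sum_{j\geq1}\pi_j(a)M^{-j}$ plus $O((1+a)^CM^{-d})$, where the $\pi_j$ are polynomials vanishing at $0$. Now $\int_0^\infty\frac{a^i\,da}{e^a-1}=i!\,\zeta(i+1)$ for $i\geq1$, and the error integrates to $O(M^{-d}\log M)$.

\textbf{Step 3.} Conclusion.

Dividing \eqref{nonlocal} by $\nu(M+\frac12)$ gives $f\in\mathcal P_{d+1/2}$. This closes the induction, and the recursion determines all the coefficients.

To compute the first ones, rewrite \eqref{nonlocal} as
\[
(1+p)\Big(Mp-\frac12\Big)=\Big(M+\frac12\Big)p_\tau+\frac{\cK A}{\nu}+O(\nu^{1/5}).
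\]
The right side is $O(M^{-2})$. Hence $p=\frac1{2M}+O(M^{-3})$, and so
\[
p_\tau=-\frac1{4M^3}+O(M^{-5}),\qquad f=\frac1{2M}+\frac1{4M^2}+O(M^{-3}).
\]
The numerator in Step 2 is then $-a(pf+\frac1{4M^3})-\frac{a^2}2p^2f$ up to order $M^{-4}$. Therefore
\[
\frac{\cK A}\nu=-\frac{\zeta(2)}{4M^2}-\frac{3\zeta(2)+\zeta(3)}{8M^3}+O(M^{-4}).
\]
Matching the orders $M^{-2}$ and $M^{-3}$ gives \eqref{pexp}.
\end{proof}

By \eqref{pexp},
\[
\frac{d\tau}{dM}=2M+\frac{1+\zeta(2)}M+\frac{\zeta(2)+\frac12\zeta(3)}{M^2}+\cdots .
\]
Integrating and using \eqref{equator}, we see that $u_*$ satisfies \eqref{exp} for some $\kappa$. We rescale $u_*$ so that this $\kappa$ equals $1$, and define
\[
\lmb_*(s):=\lmb_{u_*}(-s).
\]
From \eqref{equator} and \eqref{pexp} we also get
\begin{equation}\label{slope}
\rd_\tau\log\frac{s}{\lmb_*(s)}=\frac{1+o(1)}{2\sqrt\tau}.
\end{equation}

\subsection{Modulation estimates for the difference}\label{sec:diff}

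Let $u$ be any RR solution. We fix a small $\alpha>0$, and then a large $\tau_1$ depending on $\alpha$. Consider
\[
\tau\ge\tau_1,\qquad|\log\kappa|\le\alpha\sqrt{\tau_1}.
\]
By \eqref{Kimrate}, $\lmb_0^\kappa/\hat\lmb=1+O(\alpha)$ in this range. Let $(\lmb_1,\eps_1,z_1)$ be the decomposition of $u$ in the gauge $\lmb_0^\kappa$. Let $(\lmb_2,\eps_2,z_2)$ be the decomposition of $u_*^\kappa$ obtained by rescaling that of $u_*$; it uses the same gauge. Weights without an index are formed with $\lmb=\lmb_1$. Implicit constants do not depend on $\alpha$, $\tau_1$ or $\kappa$.

Subtracting the two equations \eqref{eq} gives \eqref{lin} with
\begin{gather*}
x=\lmb_1-\lmb_2,\qquad\eta=\eps_1-\eps_2,\qquad m=\frac{\lmb_1'^2}{2\lmb_1}-\frac{\lmb_2'^2}{2\lmb_2},\\
G=(\beta_1-\beta_2)z_2,\qquad F=\cF_1-\cF_2-(\theta_1\beta_1-\theta_2\beta_2)\rd_t\eps_2 .
\end{gather*}
Define
\begin{gather*}
b=\frac{x'}s,\qquad c=\frac x{s^2}+\frac{x'}s,\qquad\qq=\frac{c^2}2+\frac{b^2}4,\\
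\cM^2=\|Bz\|^2+\|\eta_{tr}\|^2+\qq,\qquad\cL=E-\qq .
\end{gather*}
Note that $\cM\aleq\sigma$ by \eqref{apriori}, and that
\begin{equation}\label{bc}
b_\tau=b+x'',\qquad c_\tau=2c+x''.
\end{equation}

\begin{prop}[Lyapunov functional]\label{prop:Lyap}
We have $\cM^2\sim\cL+2\qq$, $[\eta]\aleq\sqrt\mu\cM$, $|x''|\aleq\cM$, and \eqref{mod2}. Moreover, in the integrated sense,
\begin{equation}\label{Lyap}
\cL_\tau\le-\frac1{10}(D+\qq)+\nu^{1/2}\cL .
\end{equation}
\end{prop}

\begin{proof}
On a compact time interval, $u$ is a limit in $C_t\mathcal H^2_Q$ of smooth solutions. Their decompositions converge and satisfy \eqref{apriori} with doubled constants. The argument below uses only these bounds and the smallness of $\lmb/\lmb_0-1$ at the time considered. So we may assume that $u$ is smooth.

\textbf{Step 1.} Verification of \eqref{hyp}.

We have $\av\eta=0$ and $|m|\aleq\sqrt\qq$. Lemma~\ref{lem:Hardy} gives $[\eta]\aleq\sqrt\mu\cM$ and the bounds on $\av{\eta_t}$ and $\av{\eta_{tt}}$. By the mean value theorem,
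\begin{gather*}
|\beta_1-\beta_2|_1+s|\rd_t(\beta_1-\beta_2)|_1\aleq\sigma^{-1}\sqrt\qq\;y^2\beta^2,\\
s|\theta_1\beta_1-\theta_2\beta_2|_1\aleq\sigma^{-1}\sqrt\qq\;\beta .
\end{gather*}
Combine these with Lemma~\ref{lem:Hardy}(d), \eqref{apriori}, \eqref{Fbound} and Proposition~\ref{prop:H3}. For $\tau_1$ large we obtain
\[
\|G\|_*+s\|G_t\|_*\le\alpha\sqrt\qq,\qquad|F|_1\aleq\nu^{2-}\ell^3(\cM+|x''|).
\]
Finally, $x''$ cancels in $k$:
\[
k=-(\theta_1-\theta_2)\lmb_2''-\Big(\frac{\lmb_1'^3}{2\lmb_1^2}-\frac{\lmb_2'^3}{2\lmb_2^2}\Big).
\]
Hence
\[
sk=-\frac{3x'}{2s}-\frac{x}{s^2}+O(\alpha\sqrt\qq)=-\Big(c+\frac b2\Big)+O(\alpha\sqrt\qq).
\]
Thus Proposition~\ref{prop:lin} applies, and every claim except \eqref{Lyap} follows.

\textbf{Step 2.} The sign.

By \eqref{bc}, $\qq_\tau=2c^2+\frac12b^2+(c+\frac b2)x''$. We use \eqref{energy}, \eqref{mod1} and $(c+\frac b2)^2\le3\qq$ to get
\[
\cL_\tau\le-12D-(2c+b)h-2c^2-\frac{b^2}2+(10^{-2}+C\alpha)(D+\qq)+C\nu^{1-}\cM^2 .
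\]
By \eqref{hD}, the first four terms satisfy
\[
-12D+h^2-\frac12(h+2c)^2-\frac12(h+b)^2\le-\frac43D-\frac12(h+2c)^2-\frac12(h+b)^2 .
\]
On the other hand $\qq\le\frac14(h+2c)^2+\frac12(h+b)^2+\frac34h^2$, and $\frac34h^2\le8D$. So the last display is at most $-\frac17(D+\qq)$. Since $C\nu^{1-}\cM^2\le\nu^{1/2}(\cL+2\qq)$, we obtain \eqref{Lyap} for $\alpha$ small and $\tau_1$ large.
\end{proof}

\subsection{Proof of universality and of Theorem~\ref{thm:exp}}

\begin{proof}
We keep the notation of Section~\ref{sec:diff}.

\textbf{Step 1.} If $\cL(\tau_2)<0$, then $x$ has no zero on $[\tau_2,\infty)$.

By \eqref{Lyap}, $\cL<0$ on $[\tau_2,\infty)$. Hence $\qq>0$ and $\cM^2\aleq\qq$ there. Put $\tilde b=b+J/(\mu s)$ and $\tilde c=c+J/(\mu s)$. By \eqref{mod2}, $\cM\sim|\tilde b|+|\tilde c|$ and
\[
\tilde b_\tau=\tilde b+O(\mu^{-1/2}\cM),\qquad\tilde c_\tau=2\tilde c+O(\mu^{-1/2}\cM).
\]
So the region $|\tilde c|\ge|\tilde b|$ is forward invariant, and in it $(\tilde c^2)_\tau\ge3\tilde c^2$. At a zero of $x$ we would have $\tilde c=\tilde b\ne0$. Then $|\tilde c|$ would grow at least like $e^{3\tau/2}$, contradicting $\cM\aleq\sigma\le e^\tau$.

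\textbf{Step 2.} Choice of $\kappa$.

Let $I$ be the interval $|\log\kappa|\le\alpha\sqrt{\tau_1}$. Let $I_\pm$ be the set of $\kappa\in I$ such that $\cL<0$ and $\pm x>0$ at some time $\tau\geq\tau_1$. These sets are open in $I$, and they are disjoint by Step 1.

Take $\log\kappa=\pm\alpha\sqrt{\tau_1}$ and $\tau=\tau_1$. By \eqref{Kimrate}, $\lmb_2/\lmb_1=e^{\mp\alpha/2}+o(1)$ as $\tau_1\to\infty$. Thus $\pm x\gtrsim\alpha\lmb$ and $\qq\gtrsim\alpha^2\sigma^2$. In contrast, $Bz+G=B_1z_1-B_2z_2$, so \eqref{apriori} gives $E\aleq\sigma^2/\mu$. Hence $\cL<0$, and both $I_+$ and $I_-$ are nonempty.

Since $I$ is connected, some $\kappa\in I$ lies in neither set. For this $\kappa$, Step 1 shows that $\cL\ge0$ for all $\tau\ge\tau_1$. We fix it.

\textbf{Step 3.} Boundedness.

As $\nu^{1/2}$ is integrable in $\tau$, \eqref{Lyap} gives $\sup\cL+\int_{\tau_1}^\infty\qq\,d\tau<\infty$. By \eqref{bc}, $|\qq_\tau|\aleq\cM^2\aleq1+\qq$. Together with integrability, this shows that $\qq$ is bounded. Hence $\cM\aleq1$.

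In particular $x$ and $x'+J/\mu$ tend to $0$ as $t\to0$. Integrating \eqref{mod2} twice from $t=0$ gives
\begin{equation}\label{xbound}
|x|\aleq s^2\mu^{-1/2}\aleq s^2\tau^{-1/4}.
\end{equation}

\textbf{Step 4.} Conclusion.

The difference $w=u-u_*^\kappa$ equals $Q_{\lmb_1}-Q_{\lmb_2}-2\phi_1\eta-2(\phi_1-\phi_2)\eps_2$. Since $[\eta]\aleq\sqrt\mu$, we have
\begin{equation}\label{wbound}
|w-(Q_{\lmb_1}-Q_{\lmb_2})|_1\aleq\sqrt\mu\,r\ell,\qquad|w|_1\aleq|x|\phi+\sqrt\mu\,r\ell .
\end{equation}
Let $e(t)=\lmb_u(t)-\kappa\lmb_*(s/\kappa)$. At $r=\kappa\lmb_*(s/\kappa)$, transversality gives $|w|\sim|e|/\lmb$, while $|Q_{\lmb_1}-Q_{\lmb_2}|\sim|x|/\lmb$. Therefore
\begin{equation}\label{ex}
|e|\aleq|x|+\sqrt\mu\,\lmb^2,\qquad|x|\aleq|e|+\sqrt\mu\,\lmb^2 .
\end{equation}
With \eqref{xbound}, this proves \eqref{main}.

By \eqref{slope}, two different values of $\kappa$ give functions $\kappa\lmb_*(s/\kappa)$ whose difference is of order $\lmb\tau^{-1/2}\gg s^2$. So $\kappa$ is unique. Finally, $u_*^\kappa$ satisfies \eqref{exp} with the constant $\kappa$. The relative error in \eqref{main} is smaller than every power of $1/M$, so $u$ satisfies \eqref{exp} as well. Inverting \eqref{exp} gives the last formula of Theorem~\ref{thm:exp}.
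\end{proof}

\subsection{Proof of optimality}

\begin{proof}
We may assume that $\delta$ is nondecreasing and at most $1$.

\textbf{Step 1.} Reduction to uniform bounds.

Take an integer $C_0$, a rational $\bar s>0$ that is small in terms of $C_0$, and an interval $I\subset[\bar s,\infty)$ of length $\bar s/4$ with rational endpoints. Let $\cS$ be the set of data in $\cO$ such that $T\in I$, $\kappa\in[C_0^{-1},C_0]$ and, for $0<s=T-t\le\bar s$,
\begin{equation}\label{unif}
|\lmb_u-\kappa\lmb_*(s/\kappa)|\le C_0s^2,\qquad|w|_1\le C_0\big(\delta(s)s^2\tau^{-1/4}\phi+\sqrt\mu\,r\ell\big).
\end{equation}
Here $w=u-u_*^\kappa(\cdot-T)$, and the weights are formed with the scale of $u_*^\kappa$. By \eqref{wbound} and \eqref{ex}, every datum with the improved error lies in one of these countably many sets. So it suffices to show that $\cS$ is nowhere dense.

Suppose that $\cS$ is dense in a neighbourhood of one of its elements, and let $u$ be the corresponding solution. Translate its blow-up time to $0$, and put $t_1=-s_1=-\bar s/2$. The flow up to time $t_1$ is a local homeomorphism of $\mathcal H^2_Q$. Hence the states at time $t_1$ of the solutions from $\cS$ are dense near $(u,u_t)(t_1)$. From now on, constants may depend on $C_0$ and $\bar s$.

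\textbf{Step 2.} The perturbation.

Let $R\to0$, and put $L=|\log R|^{1/2}$ and $\rho=Re^{-L}$. Fix a smooth $\omega_1\ge0$ of integral one, supported in $(-\frac32,-1)$. Put $\omega_a(t)=a^{-1}\omega_1(t/a)$ and $\omega=\omega_\rho-\omega_R$. By \eqref{defA},
\begin{gather*}
\cA_\omega(w)=\int_0^{s_1}\big(K_0\,(rw_t)_r+K_1\,(rw)_{rr}\big)(t_1,r)\,dr,\\
K_i(r)=\int_{t_1+r}^0\Big(\frac r{t-t_1}\Big)^i\frac{\omega(t)\,dt}{\sqrt{(t-t_1)^2-r^2}} .
\end{gather*}
Write $d=s_1-r$. Then $K_i=0$ for $d\le\rho$, and $|K_i|\aleq\min(d^{-1/2},Rd^{-3/2})$ because $\omega$ has integral zero. Also $K_0\gtrsim d^{-1/2}$ for $2\rho\le d\le R$.

Thus $L^{-1/2}K_i$ is bounded in $L^2(dr)$ and tends weakly to zero. Consequently $L^{-1/2}\cA_\omega$ is bounded on $H^2\times H^1$ data uniformly in $R$, and $\cA_\omega(u)=o(\sqrt L)$.

Define $v_R$ on $[0,s_1]$ by $v_R(0)=0$ and
\[
(rv_R)_r=L^{-1/2}d^{-1/2}\mathbf 1_{2\rho\le d\le R},
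\]
and extend it with support in $r\le2s_1$. Then $\|v_R\|_{H^1}\aleq1$, $v_R=0$ for $r\le s_1-R$, and $\cA_\omega(0,v_R)\gtrsim\sqrt L$.

Fix a small $a_0>0$, independent of $R$. Choose a solution $\tilde u$ from $\cS$ whose state at time $t_1$ is as close as we wish to $(u,u_t+a_0v_R)(t_1)$. Let $\tilde T$ and $\tilde\kappa$ be its parameters. For $R$ small,
\begin{equation}\label{lower}
\cA_\omega(\tilde u)\gtrsim a_0\sqrt L .
\end{equation}

\textbf{Step 3.} We have $|\tilde T|\ll\rho$.

By finite speed of propagation, $\tilde u$ coincides in $r\le-t-R$ with a solution that is as close to $u$ as we wish on $[t_1,-R]$. So we may assume that $\tilde T\ge-R$ and that $|\lmb_{\tilde u}-\lmb_u|\le R^2$ at $s=2R$ and $s=3R$.

At these two times we compare the first bounds in \eqref{unif} for $u$ and $\tilde u$. As $\bar s$ is small, they first give $s+\tilde T\aleq R$. Taking logarithms and using \eqref{slope}, we then get
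\[
(1+o(1))\log\Big(1+\frac{\tilde T}s\Big)-(1+o(1))\frac{\log(\tilde\kappa/\kappa)}{2L}=O(Re^L),\qquad s=2R,\ 3R .
\]
The second term tends to zero, so $\tilde T=o(R)$. The two relations then form an invertible linear system for $\tilde T/R$ and $L^{-1}\log(\tilde\kappa/\kappa)$. Hence $|\tilde T|\aleq R^2e^L\ll\rho$.

\textbf{Step 4.} The contradiction.

Translate time so that $\tilde T$ becomes $0$. By Step 3, $\omega_\rho$ and $\omega_R$ are still bumps at scales $\rho$ and $R$. Let $u_2=u_*^{\tilde\kappa}$, with scale $\lmb$, and let $w=\tilde u-u_2$. Then $w_{tt}+Hw=-Vw$, where
\[
V=\frac1{r^2}\int_0^1\big(\cos2(u_2+aw)-\cos2Q_\lmb\big)\,da .
\]
By \eqref{apriori} and \eqref{unif}, $|u_2+aw-Q_\lmb|_1\aleq\sigma r\ell$. Since $|\sin2Q_\lmb|_1\aleq\lmb\phi$, this gives $|V|_1\aleq\ell^2\beta/s^2$. By \eqref{Green},
\[
\cA_\omega(w)=\int_{t_1}^0\!\int w\,\big(\cR+V\Xi_{\rm in}-(1-\chi)(U+V)\Psi_r\big)\,r\,dr\,dt .
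\]
We estimate this with \eqref{Rbound}, \eqref{outer} and \eqref{unif}, using $\int\phi\ell^2\beta\aleq1$ and $\int r\ell^3\beta\aleq\mu\lmb^2$. This gives
\[
|\cA_\omega(w)|\aleq\int_{s\le\bar s}\big(\Omega\,\delta(s)\tau^{-1/4}+\nu^{2-}\big)\,d\tau .
\]
Here $\Omega=R/s$ for $s>4R$, and $\int_{s\le4R}\Omega\,d\tau\aleq L$. Where $s\le4R$ and $\Omega\neq0$ we have $\tau\sim L^2$. Therefore
\[
|\cA_\omega(w)|\aleq1+\delta(4R)\sqrt L=o(\sqrt L).
\]
Moreover $\cA_\omega(u_2)=O(1)$, because $u_2$ is smooth at time $t_1$ uniformly in $\tilde T$ and $\tilde\kappa$. Thus $\cA_\omega(\tilde u)=o(\sqrt L)$, contradicting \eqref{lower}. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Weighted inequalities}

\begin{lem}\label{lem:Hardy}
Assume $\nu\ll1$ and $\frac12\le\lmb_0/\lmb\le2$. Let $Z=Nz$ vanish at $r=0$, and let $D$ be as in Section~\ref{sec:mon}.
\begin{enumerate}
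\item[(a)] $|Z|\aleq\min\big(y^2,\sqrt{\log(2+y)}\big)\|Bz\|$, and $\|r\beta z\|=4\lmb\sqrt D\aleq\lmb\|Bz\|$.
\item[(b)] If $z=f_r/r+m$ with $m$ constant in $r$, then $[f]\aleq\sqrt\mu\|Bz\|+|m|+\lmb^{-2}|\av f|$.
\item[(c)] $|f|\aleq\lmb(y+y^{-1})\|f_r\|+|\av f|$, and $\|\beta f\|\aleq\lmb\|f_r\|+|\av f|$.
\item[(d)] If $|\Gamma|_1\aleq y^2\beta^2$, then $\|\Gamma z\|_*\aleq\|Bz\|$.
\item[(e)] $\|G\|\aleq\|G\|_*$, and $|\int GZ_r|\aleq\|G\|_*(\sqrt D+\nu^{1-}\|Bz\|)$.
\item[(f)] If $|F|_1\le\ell^3$, then $\|F\|\aleq\sqrt\mu$ and $\|F_r\|\aleq1/\lmb$.
\item[(g)] If $\av f=0$ at all times, then $|\av{\rd_t^jf}|\aleq\sum_{i<j}s^{i-j}\sup_{y\sim1}|\rd_t^if|$ for $j\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Cauchy--Schwarz to $Z=\int_0^rnBz\,dr$. It follows that
\[
|rf_r|\aleq(r^2+\lmb^2)(\sqrt\mu\|Bz\|+|m|).
\]
Integrating this from the support of $\av\cdot$ gives (b). For (c), integrate $f_r$ from the same region and use $|\int_\lmb^rdr/n|\aleq\lmb^2(y^2+y^{-2})$.

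For (d), note that $|z|_1\aleq|z|+|Bz|$ and $y^5\beta^4=256N^2y^{-3}\aleq N/y$. The first bound in (e) holds because $N/y\le y$. For the second, integrate by parts and bound the boundary term with (a) and the dyadic Sobolev inequality $y|G|\aleq\|G\|_*$.

Part (f) is a direct integration. For (g), write $\av f$ as an integral in $r$, differentiate in time, and use $|\rd_t^j\lmb_0|\aleq\lmb_0s^{-j}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:dec}}\label{app:dec}

\begin{proof}
Hats denote quantities formed with $\hat\lmb$. Norms other than ours are taken on $r\le s$ with the measure $r\,dr$.

\textbf{Step 1.} The known bounds.

Put $\hat g=u-Q_{\hat\lmb}=-2\hat\phi\hat\eps$. We have $\Lambda Q=2\hat\lmb\hat\phi$, $(\Lambda+1)\Lambda Q=\hat\lmb\hat\beta\hat\phi$ and $\|\Lambda Q\|_{L^2(y\le2/\hat b)}\aleq\sqrt\mu$. So Proposition~\ref{prop:RR} gives
\begin{equation}\label{known}
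[\hat\eps]\aleq\sigma,\qquad\big\|\hat H\hat g+\hat b^2\hat\beta\hat\phi/\hat\lmb\big\|_{L^2}+\|u_t-2\hat b\hat\phi\|_{\dot H^1_1}\aleq\mu^{-1/2}\sigma .
\end{equation}

\textbf{Step 2.} The scale.

Regard $\eps=(Q_\lmb-u)/(2\phi)$ as a function of $\lmb$. Then $\av\eps=O(\nu^2\hat\lmb)$ at $\lmb=\hat\lmb$, and $\rd_\lmb\av\eps=-1+\av{\beta\eps}/(2\lmb)$ is close to $-1$ nearby. The implicit function theorem gives $\lmb=\hat\lmb(1+O(\nu^2))$ with $\av\eps=0$. This $\lmb$ is $C^2$ in time and continuous in the gauge. Since $|Q_\lmb-Q_{\hat\lmb}|_1\aleq\sigma r$, we have $[\eps]\aleq\sigma$.

\textbf{Step 3.} The velocity.

Let
\[
f=-\frac{u_t}{2\phi}=\lmb'+\eps_t+\frac12\theta\beta\eps .
\]
Replacing $\hat\phi$ by $\phi$ in the velocity term of \eqref{known} costs $O(\nu\sigma)$. Hence $\|f_r\|\aleq\mu^{-1/2}\sigma$ and $\av f=-\hat b+O(\nu^2)$. By Lemma~\ref{lem:Hardy}(g), $\av{\eps_t}=O(\nu^3)$. Therefore $\lmb'=-\hat b+O(\nu^2)$, which gives $|s\theta-1|\aleq\mu^{-1}$. As $\|\theta(\beta\eps)_r\|\aleq\nu\sigma$, we also get $\|\eps_{tr}\|\aleq\mu^{-1/2}\sigma$.

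\textbf{Step 4.} The acceleration.

With $g=u-Q_\lmb$, the quantity
\[
Hg+2\phi\cN=-u_{rr}-\frac{u_r}r+\frac{\sin2u}{2r^2}
\]
does not depend on the choice of scale. By \eqref{Fbound}, $\|Hg-\hat H\hat g\|_{L^2}\aleq\nu^{2-}\sigma$. Since $2\phi Bz=Hg+\lmb'^2\beta\phi/\lmb$, the bound \eqref{known} gives $\|Bz\|\aleq\mu^{-1/2}\sigma$.

Finally, apply $\av\cdot$ to \eqref{eq}. By Lemma~\ref{lem:Hardy}(c) and (g), the terms $\av{\eps_{tt}}$ and $\theta\av{\beta\eps_t}$ are $O(\nu\sigma)$. Also $|\av\cF|\aleq\nu^2(\sigma+|\lmb''|)$. Hence $|\lmb''|\aleq\mu^{-1/2}\sigma$.
\end{proof}

\end{document}
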